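\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\inner}{\langle}{\rangle}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bk}{\bm{k}^F}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bom}{\bm{\omega}_0}
\newcommand{\dd}{\mathrm{d}}

\title[Anisotropic Alexandrov theorem in a wedge]
{A short proof of the anisotropic Alexandrov theorem in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Minkowski formulae, the Heintze--Karcher
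inequality and the Alexandrov type theorem of Ma, Ma and Yang for anisotropic
capillary hypersurfaces in a wedge. The new point is that a single chord of a
touching Wulff shape rules out contact at the boundary. The argument does not
distinguish faces from the edge, compares no angles and needs no
transversality. Degenerate gauges are covered without a maximum principle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A drop at rest against a solid wall is a critical point, at fixed volume, of
the sum of a surface energy and a wetting energy \cite{Finn}. For a crystal
the surface energy depends on the normal direction, and Wulff shapes take the
place of spheres. This paper concerns the uniqueness of such equilibria
between two intersecting walls; see \cite{Koiso} for the variational problem.

The model result is Alexandrov's theorem \cite{Alex}: spheres are the only
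closed embedded hypersurfaces of constant mean curvature in $\R^{n+1}$.
Reilly \cite{Reilly} found a proof by integral identities, and Ros \cite{Ros}
extended it to higher order mean curvatures. Montiel and Ros \cite{MR}
obtained these results by comparing the Minkowski formulae with a volume
estimate of Heintze--Karcher type \cite{HK}.

For capillary hypersurfaces, the half-space was treated by Wente
\cite{Wente}, convex cones by Choe and Park \cite{CP}, and wedges by Park
\cite{Park}, L\'opez \cite{Lopez}, and Jia, Wang, Xia and Zhang \cite{JWXZ}.
In the anisotropic setting, the closed case is due to He, Li, Ma and Ge
\cite{HLMG}. Jia, Wang, Xia and Zhang handled the half-space \cite{JWXZ2},
and convex containers whose singular set the hypersurface avoids
\cite{JWXZ3}. The anisotropic wedge, edge included, was settled by Ma, Ma and
Yang \cite{MMY}. Our aim is a simpler proof of their results.

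Let $n\ge2$, and let $\bn_1,\bn_2\in\R^{n+1}$ be linearly independent unit
vectors. The wedge, its closed faces and its edge are
\[
 \W=\{x\mid \inner{x,\bn_i}<0,\ i=1,2\},\qquad
 \overline P_i=\overline\W\cap\bn_i^\perp,\qquad
 L=\bn_1^\perp\cap\bn_2^\perp .
\]
Let $F$ be a gauge on $S^n$, $\Phi$ its Cahn--Hoffman map, and $K$ the convex
body bounded by $\Phi(S^n)$. For a hypersurface $\Sigma\subset\overline\W$
with unit normal $\bnu$, write $\bnu^F=\Phi(\bnu)$ and
$\partial_i\Sigma=\Sigma\cap\overline P_i$, and let $H_r^F$ be the normalized
$r$-th anisotropic mean curvature. Section \ref{sec:pre} gives the precise
conventions. Given $\bom=(\omega_0^1,\omega_0^2)\in\R^2$, we call $\Sigma$
\emph{$\bom$-capillary} if $\inner{\bnu^F,\bn_i}=\omega_0^i$ on
$\partial_i\Sigma$ for $i=1,2$. Throughout, $\bk$ is a constant vector with
\[
 \inner{\bk,\bn_i}=\omega_0^i,\qquad i=1,2 .
\]

\begin{theorem}\label{thm:mink}
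Let $\Sigma\subset\overline\W$ be a compact, oriented, immersed
$\bom$-capillary hypersurface with $\partial\Sigma\subset\partial\W$. Then,
for $1\le r\le n$,
\begin{equation}\label{eq:mink}
 \int_\Sigma H_{r-1}^F\bigl(F(\bnu)-\inner{\bk,\bnu}\bigr)\,\dd A
 =\int_\Sigma H_r^F\inner{x,\bnu}\,\dd A .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:hk}
Assume $\bk\in K$. Let $\Sigma\subset\overline\W$ be a compact embedded
hypersurface with $H_1^F>0$ and $\inner{\bnu^F,\bn_i}\le\omega_0^i$ on
$\partial_i\Sigma$ for $i=1,2$. Let $\Omega$ be the domain enclosed by
$\Sigma$ and $\partial\W$. Then
\begin{equation}\label{eq:hk}
 \int_\Sigma\frac{F(\bnu)-\inner{\bk,\bnu}}{H_1^F}\,\dd A\ge(n+1)|\Omega| ,
\end{equation}
with equality if and only if $\Sigma$ is an $\bom$-capillary truncated Wulff
shape.
\end{theorem}

\begin{theorem}\label{thm:alex}
Assume $\bk\in K$. Let $\Sigma\subset\overline\W$ be a compact embedded
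$\bom$-capillary hypersurface on which $H_r^F$ is constant for some
$r\in\{1,\dots,n\}$. If $r\ge2$, assume also that
\begin{equation}\label{eq:enter}
 (\mathring K-\bk)\cap\W\neq\varnothing ,
\end{equation}
as is always the case when $\bk\in\mathring K$. Then $\Sigma$ is an
$\bom$-capillary truncated Wulff shape.
\end{theorem}

\begin{corollary}\label{cor:edge}
Under the hypotheses of Theorem \ref{thm:alex}, if $\Sigma$ meets both faces
of the wedge, then it meets the edge.
\end{corollary}

\begin{remark}
Theorems \ref{thm:mink} and \ref{thm:hk} are Theorems 1.1 and 1.5 of
\cite{MMY}, and the case $\bk=0$ of the latter is their Theorem 1.3. Theorem
\ref{thm:alex} contains both parts of their Theorem 1.6. It is slightly more
general, because \eqref{eq:enter} replaces the hypothesis
$\bk\in\mathring K$. Corollary \ref{cor:edge} is their Corollary 1.9, with
the assumption that both faces are met made explicit. A small hemisphere
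resting on one face shows that this assumption is needed.
\end{remark}

Like \cite{JWXZ,JWXZ2,JWXZ3,MMY}, we follow the scheme of Montiel and Ros.
Its main difficulty here is to show that a Wulff shape touching $\Sigma$
cannot do so on $\partial\Sigma$. On a face, the earlier anisotropic proofs
place the normals of $\Sigma$, of the Wulff shape and of the wall on a great
circle, and apply the angle comparison principle
\cite[Proposition 3.1]{JWXZ2}. On the edge, \cite{MMY} introduces further
conormal fields and locates one normal in a spherical triangle. That analysis
is carried out twice, for inner and for outer contact. Degenerate gauges need
in addition the strong maximum principle and Hopf's lemma.

We replace the boundary analysis by one observation. Suppose that a convex
body $D=y+tK$, with $y\in\W$, touches $\Sigma$ from inside at $x$. Let $p$ be
the point of $\partial D$ whose outer normal is $\bnu(x)$. If $p\ne x$, the
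chord from $x$ to $p$ starts on the outer side of $\Sigma$, by the choice of
$p$. It also starts into the wedge, by the boundary condition. This is
impossible, since the chord lies in $D$. Hence $p=x$, and $x$ is then an
interior point of $\Sigma$. The same chord, prolonged beyond $x$, deals with
outer contact; see Lemma \ref{lem:contact}.

The other simplifications use familiar devices. For $r=1$ we read off the
sign of $H_1^F$ from \eqref{eq:mink}, which makes the maximum principles
unnecessary. All the Minkowski formulae come from one application of Stokes'
theorem, in the manner of Hsiung \cite{Hsiung} and Chern \cite{Chern}; see
\cite{HL} for closed anisotropic hypersurfaces. The change of gauge that
removes $\bom$ is taken from \cite{LXZ,WX,MMY}, and the use of touching Wulff
shapes, including outer ones centred in $-\W$, from \cite{HLMG,JWXZ2,MMY}. No
result of these papers is assumed.

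Section \ref{sec:pre} fixes the setting and records three elementary facts
about $\Omega$. Sections \ref{sec:mink}, \ref{sec:hk} and \ref{sec:alex}
prove Theorems \ref{thm:mink}, \ref{thm:hk} and \ref{thm:alex}, in that
order.

\section{Preliminaries}\label{sec:pre}

\subsection{Gauges and Wulff shapes}

A \emph{gauge} is a function $F\in C^2(S^n)$ with $F\ge0$ such that
$A^F=\nabla^2F+F\,\mathrm{id}$ is positive definite. Set
$\Phi(\xi)=\nabla F(\xi)+F(\xi)\xi$. We use the following standard facts
\cite[Sections 1.7 and 2.5]{Schneider}. The function $F$ is the support
function of a strictly convex body $K$ with $C^2$ boundary, and $0\in K$. The
map $\Phi\colon S^n\to\partial K$ is the inverse of the Gauss map, and
$\dd\Phi=A^F$. In particular,
\begin{equation}\label{eq:support}
 \inner{z,\xi}<\inner{\Phi(\xi),\xi}=F(\xi)
 \qquad\text{for all } z\in K\setminus\{\Phi(\xi)\} .
\end{equation}
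We allow $F$ to be \emph{degenerate}, that is, $0\in\partial K$. Taking $z=0$
in \eqref{eq:support} shows that
\begin{equation}\label{eq:zero}
 F(\xi)=0\quad\Longrightarrow\quad\Phi(\xi)=0 .
\end{equation}
A \emph{Wulff shape} is the boundary of a body $c+\rho K$, with
$c\in\R^{n+1}$ and $\rho>0$.

\subsection{Hypersurfaces in a wedge}

The setting is that of \cite[Section 2.2]{MMY}. A hypersurface $\Sigma$ is a
compact connected smooth manifold with corners, with interior
$\Sigma_0=\Sigma\cap\W$ and boundary faces $\partial_1\Sigma$ and
$\partial_2\Sigma$, possibly empty. It need not be transversal to the faces
or to the edge. If $\Sigma$ is embedded, it encloses with $\partial\W$ a
nonempty bounded open set $\Omega\subset\W$ with
$\partial\Omega\cap\W=\Sigma_0$, and $\bnu$ is the continuous unit normal
that points out of $\Omega$ along $\Sigma_0$. As the position vector is
tangent to both faces, the divergence theorem gives
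\begin{equation}\label{eq:vol}
 \int_\Sigma\inner{x,\bnu}\,\dd A=(n+1)|\Omega| .
\end{equation}

The first part of the next lemma says that $\bnu$ still tells the inside from
the outside at boundary points.

\begin{lemma}\label{lem:omega}
Let $\Sigma$ be embedded.
\begin{enumerate}
\item Let $x\in\Sigma$, and let $v$ be a vector with $\inner{v,\bnu(x)}\ne0$
and with $\inner{v,\bn_i}<0$ whenever $x\in\partial_i\Sigma$. For all small
$s>0$, the point $x+sv$ lies in $\W$, and it lies in $\Omega$ if and only if
$\inner{v,\bnu(x)}<0$.
\item $\Omega$ is contained in the convex hull $\conv\Sigma$.
\item If $\Sigma\subset\partial D$ for a strictly convex body $D$, then
$\Omega=\mathring D\cap\W$ and $\Sigma=\partial D\cap\overline\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near $x$, the hypersurface is a graph in the direction $v$, and $v$
points strictly inward from each face through $x$. So there are
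$\varepsilon>0$ and a connected neighbourhood $U$ of $x$ in $\Sigma$, on
which $\inner{v,\bnu}\neq0$, such that
$U+(0,\varepsilon)v\subset\W\setminus\Sigma$. This connected set misses
$\partial\Omega$, so it lies in $\Omega$ or is disjoint from $\Omega$. At a
point of $U\cap\Sigma_0$ we see that the first alternative holds exactly when
$\inner{v,\bnu}<0$.

(2) A line parallel to $L$ through a point of $\Omega$ stays in $\W$. It
therefore meets $\Sigma$ on both sides of that point.

(3) By (2), $\Omega\subset\mathring D\cap\W$. The latter set is convex and
misses $\partial\Omega$, so it equals $\Omega$. Hence
$D\cap\overline\W=\overline\Omega\subset\conv\Sigma$. A point of $\partial D$
is an extreme point of $D$, so it can lie in $\conv\Sigma$ only if it lies in
$\Sigma$.
\end{proof}

\subsection{Anisotropic curvatures and the capillary condition}

The endomorphism $\dd\bnu^F=A^F\circ\dd\bnu$ of $T_x\Sigma$ is similar to the
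symmetric operator $(A^F)^{1/2}\,\dd\bnu\,(A^F)^{1/2}$. It is therefore
diagonalizable, with real eigenvalues $\kappa_1^F\le\dots\le\kappa_n^F$. We
put $H_r^F=\sigma_r(\kappa_1^F,\dots,\kappa_n^F)/\binom nr$ and $H_0^F=1$,
where $\sigma_r$ is the $r$-th elementary symmetric polynomial.

An \emph{$\bom$-capillary truncated Wulff shape} is an $\bom$-capillary
hypersurface of the form $\partial(c+\rho K)\cap\overline\W$. On such a
hypersurface $\bnu^F=(x-c)/\rho$. The capillary condition thus reads
\begin{equation}\label{eq:centre}
 \inner{c,\bn_i}=-\rho\,\omega_0^i\qquad\text{whenever }
 \partial_i\Sigma\ne\varnothing .
\end{equation}
A face that is not met imposes no condition.

Replacing $F$ by $F-\inner{\bk,\cdot}$ replaces $K$ by $K-\bk$, $\bnu^F$ by
$\bnu^F-\bk$, and $\bom$ by $0$. It changes neither the curvatures nor the
family of Wulff shapes. The new function is nonnegative when $\bk\in K$, and
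its sign plays no role in Theorem \ref{thm:mink}. \emph{From now on we
therefore assume $\bk=0$ and $\bom=0$.}

\section{Minkowski type formulae}\label{sec:mink}

For $\R^{n+1}$-valued differential forms $a_0,\dots,a_n$, let
\[
 [a_0,\dots,a_n]=\sum_\pi\operatorname{sgn}(\pi)\,
 a_0^{\pi(0)}\wedge\dots\wedge a_n^{\pi(n)}
\]
be their determinant, where $\pi$ runs over the permutations of the $n+1$
coordinates. We write $(a)^j$ for an entry $a$ repeated $j$ times.

\begin{proof}[Proof of Theorem \ref{thm:mink}]
Write $N=\bnu^F$ and consider the $(n-1)$-form
\[
 \alpha=[x,N,(\dd N)^{r-1},(\dd x)^{n-r}] .
\]
On $\partial_i\Sigma$, both $x$ and $N$ take values in the hyperplane
$\bn_i^\perp$, and so do their derivatives along $\partial_i\Sigma$. Hence
$\alpha$ restricts to zero on each face. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
 0=\int_{\partial\Sigma}\alpha
 =\int_\Sigma[x,(\dd N)^r,(\dd x)^{n-r}]
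 -\int_\Sigma[N,(\dd N)^{r-1},(\dd x)^{n-r+1}] .
\end{equation}
Here $N$ is only $C^1$. This is enough, since the second equality holds for
every smooth map $N\colon\Sigma\to\R^{n+1}$ and passes to $C^1$ limits.
Evaluating on a basis of eigenvectors of $\dd N$ gives, for any vector $u$,
\[
 [u,(\dd N)^j,(\dd x)^{n-j}]
 =j!\,(n-j)!\,\sigma_j(\kappa^F)\inner{u,\bnu}\,\dd A
 =n!\,H_j^F\inner{u,\bnu}\,\dd A .
\]
Since $\inner{N,\bnu}=F(\bnu)$, \eqref{eq:stokes} is \eqref{eq:mink}.
\end{proof}

\section{Heintze--Karcher type inequality}\label{sec:hk}

The following lemma contains all the boundary analysis that we need. Case (a)
is used in this section and case (b) in the next.

\begin{lemma}\label{lem:contact}
Let $\Sigma$ be embedded, let $D=y+tK$ with $t>0$, and let
$x\in\Sigma\cap\partial D$. Assume one of the following:
\begin{enumerate}
\item[(a)] $y\in\W$, $\ \mathring D\cap\W\subset\Omega$, and
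$\inner{\bnu^F,\bn_i}\le0$ on $\partial_i\Sigma$ for $i=1,2$;
\item[(b)] $-y\in\W$, $\ \Omega\subset D$, and $\inner{\bnu^F,\bn_i}\ge0$ on
$\partial_i\Sigma$ for $i=1,2$.
\end{enumerate}
Then $x\in\Sigma_0$ and $x=y+t\bnu^F(x)$. Moreover, $\kappa_n^F(x)\le1/t$ in
case {\rm(a)}, and $\kappa_1^F(x)\ge1/t$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
Let $p=y+t\bnu^F(x)\in\partial D$. Put $v=p-x$ in case (a) and $v=x-p$ in
case (b). Whenever $x\in\partial_i\Sigma$, we have $\inner{x,\bn_i}=0$, so
\begin{equation}\label{eq:inward}
 \inner{v,\bn_i}=\pm\bigl(\inner{y,\bn_i}+t\inner{\bnu^F(x),\bn_i}\bigr)<0 ,
\end{equation}
with the upper sign in case (a) and the lower sign in case (b).

Suppose that $p\ne x$. Then $\inner{p-x,\bnu(x)}>0$ by \eqref{eq:support}. By
strict convexity, the open segment from $x$ to $p$ lies in $\mathring D$, and
its prolongation beyond $x$ lies outside $D$. Apply Lemma
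\ref{lem:omega}(1) with $s>0$ small. In case (a), the point $x+sv$ lies in
$\mathring D\cap\W$ but not in $\Omega$. In case (b), it lies in $\Omega$ but
not in $D$. Both contradict the hypotheses. Hence $p=x$. Now $v=0$, so
\eqref{eq:inward} shows that $x$ lies on no face.

At the interior point $x$, the hypersurfaces $\Sigma$ and $\partial D$ thus
have the same outer normal, and the shape operator of $\partial D$ is
$(tA^F)^{-1}$. Comparing second fundamental forms gives
$\dd\bnu\le(tA^F)^{-1}$ in case (a) and $\dd\bnu\ge(tA^F)^{-1}$ in case (b).
Multiplying on both sides by $(A^F)^{1/2}$ yields the curvature bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
Since $\kappa_n^F\ge H_1^F>0$, we may define
\[
 Z=\{(x,t)\in\Sigma\times\R\mid 0\le t\le1/\kappa_n^F(x)\},\qquad
 \zeta(x,t)=x-t\bnu^F(x) .
\]

\emph{The inclusion $\Omega\subset\zeta(Z)$.} Fix $y\in\Omega$. Since
$0\in K$ and $\partial K$ is $C^1$, the bodies $y+tK$, $t>0$, cover an open
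half-space with $y$ on its boundary. This half-space meets $\Sigma$, because
$y$ is an interior point of $\conv\Sigma$. So there is a least $t>0$ for
which $D=y+tK$ meets $\Sigma$, say at $x$. By minimality,
$\mathring D\cap\Sigma=\varnothing$. The convex set $\mathring D\cap\W$
therefore misses $\partial\Omega$, and it has $y$ in its closure, so it lies
in $\Omega$. Lemma \ref{lem:contact}(a) gives $(x,t)\in Z$ and
$y=\zeta(x,t)$.

\emph{The inequality.} The Jacobian of $\zeta$ on $Z$ is
$F(\bnu)\prod_j(1-t\kappa_j^F)$, and all its factors are nonnegative. By the
area formula and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:chain}
\begin{aligned}
 |\Omega|\le|\zeta(Z)|
 &\le\int_\Sigma F(\bnu)\int_0^{1/\kappa_n^F}(1-tH_1^F)^n\,\dd t\,\dd A\\
 &\le\int_\Sigma F(\bnu)\int_0^{1/H_1^F}(1-tH_1^F)^n\,\dd t\,\dd A
 =\frac1{n+1}\int_\Sigma\frac{F(\bnu)}{H_1^F}\,\dd A .
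\end{aligned}
\end{equation}

\emph{The equality case.} Suppose that equality holds throughout
\eqref{eq:chain}. Then $\kappa_n^F=H_1^F$ wherever $F(\bnu)>0$. Such points
are dense: on an open set where $F(\bnu)=0$, we would have $\bnu^F=0$ by
\eqref{eq:zero}, and hence $H_1^F=0$. Thus $\dd\bnu^F=H_1^F\,\dd x$ on all of
$\Sigma$.

Near an interior point, use $n$ of the Euclidean coordinates, say
$x^1,\dots,x^n$, as a chart. For each $j\le n$, the $j$-th component of
$\bnu^F$ depends only on $x^j$, and so does its derivative $H_1^F$. As
$n\ge2$ and $\Sigma$ is connected, $H_1^F$ is a constant $1/\rho$. It follows
that $\bnu^F=(x-c)/\rho$ for some point $c$, so that
$\Sigma\subset\partial(c+\rho K)$. By Lemma \ref{lem:omega}(3), $\Sigma$ is
the whole of $\partial(c+\rho K)\cap\overline\W$.

It remains to check the capillary condition. The set $C=\zeta(Z)$ is now the
union of the segments joining $c$ to $\Sigma$. If $\inner{\bnu^F,\bn_i}<0$ at
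some point of $\partial_i\Sigma$, then $\inner{c,\bn_i}>0$. For small
$\varepsilon>0$, the subset $c+\varepsilon(C-c)$ of $C$ then has positive
volume and misses $\W$. This contradicts $\Omega\subset C$ and
$|\Omega|=|C|$.

Conversely, $H_1^F$ is constant on a capillary truncated Wulff shape. So
\eqref{eq:mink} with $r=1$ and \eqref{eq:vol} give equality in \eqref{eq:hk}.
\end{proof}

\section{Alexandrov type theorem}\label{sec:alex}

Recall Newton's inequalities $H_{j-1}^FH_{j+1}^F\le(H_j^F)^2$,
$1\le j\le n-1$, which hold for all real $\kappa_1^F,\dots,\kappa_n^F$
\cite[Theorem 51]{HLP}. At a point where $H_1^F,\dots,H_r^F$ are positive,
they say that $\log H_j^F$ is concave in $j\in\{0,\dots,r\}$. At such a
point, therefore,
\begin{equation}\label{eq:maclaurin}
 H_j^F\ge(H_r^F)^{j/r},\qquad 0\le j\le r .
\end{equation}

\begin{proposition}\label{prop:positive}
Under the hypotheses of Theorem \ref{thm:alex}, the functions
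$H_1^F,\dots,H_r^F$ are positive on $\Sigma$.
\end{proposition}

\begin{proof}
Let $r=1$. By \eqref{eq:mink} and \eqref{eq:vol},
$(n+1)|\Omega|H_1^F=\int_\Sigma F(\bnu)\,\dd A\ge0$. If the integral were
zero, then $\bnu^F\equiv0$ by \eqref{eq:zero}, so $\bnu$ would be constant.
Then $\Sigma$ would lie in a hyperplane, contrary to
$\Omega\subset\conv\Sigma$.

Let $r\ge2$, and choose $w\in\mathring K\cap\W$ by \eqref{eq:enter}. There is
a least $t>0$ for which $D=-tw+tK$ contains $\Sigma$. Then $\partial D$ meets
$\Sigma$ at some point $x$, and $\Omega\subset\conv\Sigma\subset D$. By Lemma
\ref{lem:contact}(b), all $\kappa_j^F(x)$ are positive. So the constant
$H_r^F$ is positive, and the open subset of $\Sigma$ where
$H_1^F,\dots,H_r^F>0$ is nonempty. This subset is closed by
\eqref{eq:maclaurin}, hence it is all of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alex}]
By Proposition \ref{prop:positive} and \eqref{eq:maclaurin}, we have
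$H_1^F>0$ and $H_1^FH_{r-1}^F\ge H_r^F>0$. Since $H_r^F$ is constant,
\eqref{eq:mink} and \eqref{eq:vol} give
\[
 \int_\Sigma\frac{F(\bnu)}{H_1^F}\,\dd A
 \le\int_\Sigma\frac{H_{r-1}^F}{H_r^F}\,F(\bnu)\,\dd A
 =\int_\Sigma\inner{x,\bnu}\,\dd A=(n+1)|\Omega| .
\]
So equality holds in Theorem \ref{thm:hk}, and $\Sigma$ is a capillary
truncated Wulff shape.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:edge}]
We have $\Sigma=\partial D\cap\overline\W$ with $D=c+\rho K$. Since both
faces are met, \eqref{eq:centre} gives $c\in L$, and $c\in D$ because
$0\in K$. The unbounded connected set $L$ thus meets $D$, hence $\partial D$,
hence $\Sigma$.
\end{proof}

\begin{remark}
The number of faces plays no part in the proofs of the three theorems. We
used only that $\W$ is a convex polyhedral cone with $L\neq\{0\}$. The
theorems therefore hold, with the same proofs, in a wedge with $m\le n$
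linearly independent normals, and $\Sigma$ may have corners on edges of any
codimension. For $m\ge3$, the Heintze--Karcher inequality of \cite{JWXZ}
requires $\Sigma$ to avoid the edges, and it is asked there whether this can
be dropped.
\end{remark}

\end{document}
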